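\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\X{\mathcal{X}}
\def\N{\mathcal{N}}
\def\J{\mathcal{J}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\kk{\mathfrak{k}}
\def\fa{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\vol}{\mathrm{vol}}

\title{The regular locus of the Weil-Petersson 2-form on a cluster variety.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Weil-Petersson form on a full rank upper cluster variety is a regular K\"ahler 2-form exactly at the smooth points, and we prove a corresponding criterion in arbitrary rank. Neither acyclicity nor finite generation is assumed. Regularity in full rank is inherited under folding. We also exhibit a cluster algebra which is not locally acyclic, but on which the form is regular everywhere.
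\end{abstract}

\maketitle

\section{Introduction}

Every cluster in a cluster algebra $\A$ \cite{FZ02} determines an open torus in the spectrum of $\A$, and in the spectrum of the upper cluster algebra $\U$ \cite{BFZ05}. On the union of these tori, Gekhtman, Shapiro and Vainshtein \cite{GSV05} constructed the \emph{Weil-Petersson form} $\omega$. The remaining points may be singular, so one asks whether $\omega$ extends over them as a K\"ahler form.

Muller \cite{Mul11} proved that it does when $\A$ is acyclic, and that it does not for the Markov cluster algebra. He later extended the theorem to locally acyclic cluster algebras \cite{Mul13}. Recently, Hu and Shende \cite{HS26} showed that full rank upper cluster algebras of \emph{sub-peelable} matrices are smooth and finitely generated. They also observed that $\omega$ extends whenever the upper cluster variety with principal coefficients is smooth of finite type \cite[Lemma 5.3]{HS26}. All of these conditions are sufficient ones.

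Here we give a condition which is necessary and sufficient, point by point. If the exchange matrix has full rank, then $\omega$ is regular at a point of $\U$ if and only if $\U$ is finitely generated and smooth near that point. An arbitrary exchange matrix can be given full rank by adding frozen variables. Setting these equal to $1$ maps the new upper cluster algebra $\widehat\U$ onto an algebra $\U_0$ with $\A\subseteq\U_0\subseteq\U$. We prove that $\omega$ is regular at a point of $\U_0$ if and only if $\widehat\U$ is smooth at that point (Theorem \ref{thm: Main}). The new half of this statement is that regularity forces smoothness. In particular, the theorem determines the regular locus of $\omega$ on every cluster algebra with $\A=\U$.

We also show that smoothness is inherited under folding (Theorem \ref{thm: Fold}). Hence $\omega$ is regular on the upper cluster algebra of any folding of a sub-peelable matrix, with any frozen variables (Corollary \ref{coro: Coeff}).

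The paper ends with two examples. The first is a cluster algebra on which $\omega$ is regular, although all of its mutable cluster variables have a common zero (Theorem \ref{thm: Example}). So the converse of Muller's theorem is false. The second is a folding which is not sub-peelable, and for which $\omega$ is regular on $\U_0$ but not on $\A$.

Two matters are left open. When the inclusions $\A\subseteq\U_0\subseteq\U$ are strict, our condition is only shown to be necessary for regularity on $\A$ and sufficient for regularity on $\U$. Also, both examples are skew-symmetrizable, and we do not know whether the converse of Muller's theorem holds for quivers.

\section{Cluster Algebras}

We work over $\CC$ with cluster algebras of geometric type, and frozen variables are always inverted.

\subsection{Cluster algebras and upper cluster algebras}

An \textbf{exchange matrix} is an integral $m\times n$ matrix $B$ for which there are positive integers $d_1,\dots,d_m$ with $d_iB_{ij}=-d_jB_{ji}$ for $i,j\le m$. Its first $m$ columns form the \emph{principal part}, and $B$ has \textbf{full rank} if its rank is $m$. The initial cluster is $x_1,\dots,x_n$, and $x_j$ is frozen for $j>m$. Write $[b]_+=\max(b,0)$. Mutation at $k\le m$ replaces $x_k$ by $x_k'$, where
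\[ x_kx_k'=\prod_j x_j^{[B_{kj}]_+}+\prod_j x_j^{[-B_{kj}]_+}.\]
It negates row $k$ and column $k$ of $B$, and adds $\frac12(|B_{ik}|B_{kj}+B_{ik}|B_{kj}|)$ to every other entry $B_{ij}$.

The \textbf{cluster algebra} $\A(B)$ is generated by all cluster variables and the inverses of the frozen ones. The \textbf{upper cluster algebra} $\U(B)$ is the intersection of the Laurent rings of all clusters. It is normal, and it contains $\A(B)$ by \cite{FZ02}. Let $L$ be the Laurent ring of the initial cluster, and $L_k$ that of its mutation at $k$.

\begin{lemma}\cite[Corollary 1.9]{BFZ05}\label{lemma: Bound}
If $B$ has full rank, then $\U(B)=L\cap L_1\cap\dots\cap L_m$.
\end{lemma}

\subsection{Acyclic and locally acyclic cluster algebras}

The matrix $B$ is \emph{acyclic} if the graph on $\{1,\dots,m\}$ with an arrow $i\to j$ for each $B_{ij}>0$ has no directed cycle.

\begin{lemma}\cite[Corollaries 1.19 and 1.21]{BFZ05}\label{lemma: Acyclic}
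If $B$ is acyclic of full rank, then $\A(B)=\U(B)$. This algebra is generated by the $x_j$, the $x_k'$ and the inverses of the frozen variables, subject only to the $m$ exchange relations.
\end{lemma}

To \emph{freeze} a variable in a seed is to delete its row; this can only enlarge $\U$. A cluster algebra is \textbf{locally acyclic} if, for each point $p$ of its spectrum, one can freeze variables of some seed which do not vanish at $p$ and obtain a cluster algebra with an acyclic seed. In that case $\A=\U$ is finitely generated, and it is smooth if $B$ has full rank \cite[\S4 and \S7]{Mul13}.

A square matrix is \textbf{sub-peelable} if it is a principal submatrix of one built from the empty matrix by mutating and by adjoining sources or sinks. If $B$ has full rank and sub-peelable principal part, then $\U(B)$ is finitely generated and smooth \cite[\S1]{HS26}.

\subsection{Full rank extensions}

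A \textbf{full rank extension} of $B$ is a matrix $\widehat B=[B\,|\,C]$ of rank $m$. Denote the new frozen variables by $t_a$, and put $\widehat\U=\U(\widehat B)$. Setting all $t_a=1$ sends clusters to clusters, so it defines a map $\widehat\U\to\U(B)$.

\begin{defn}
The image of this map is denoted $\U_0=\U_0(B)$.
\end{defn}

Clearly $\A\subseteq\U_0\subseteq\U$. The following standard rescaling (compare \cite{GHK15}) shows that the choice of $C$ does not matter.

\begin{lemma}\label{lemma: Rescale}
Let $B$ have full rank, and let $B'=[B\,|\,C]$ have new frozen variables $s_a$. For some $e\ge1$ there is an isomorphism
\[\U(B')[s_a^{1/e}]\simeq\U(B)[s_a^{\pm1/e}]\]
which induces the map $\U(B')\to\U(B)$ upon setting all $s_a^{1/e}=1$.
\end{lemma}
\begin{proof}
Choose a rational matrix $M$ with $BM=C$, let $e$ be a common denominator of its entries, and put $\tilde x_j=x_j\prod_a s_a^{M_{ja}}$. Then $\prod_j\tilde x_j^{B_{kj}}=\prod_jx_j^{B_{kj}}\prod_as_a^{C_{ka}}$ for every $k$. So once the $s_a^{\pm1/e}$ are adjoined, the rings $L,L_1,\dots,L_m$ for $B'$ coincide with those for $B$ in the variables $\tilde x_j$. Now apply Lemma \ref{lemma: Bound}.
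\end{proof}

In particular $\U(B')\to\U(B)$ is onto, and so $\U_0=\U$ in full rank. For general $B$, comparing $[B\,|\,C]$ and $[B\,|\,C']$ with $[B\,|\,C\,|\,C']$ shows that $\U_0$ is independent of the extension.

\section{Cluster Varieties}

\subsection{Points and smoothness}

Our algebras need not be Noetherian, but they have countable dimension over $\CC$. Hence the Nullstellensatz holds for them and their quotients. Maximal ideals, which we call \textbf{points}, have residue field $\CC$, and an element vanishing at all points is nilpotent. A point of $\U_0$ is also a point of $\widehat\U$.

\begin{defn}
An algebra $R$ is \textbf{smooth at $p$} if $R[h^{-1}]$ is finitely generated and smooth for some $h$ with $h(p)\ne0$. It is \textbf{smooth} if it is smooth at every point.
\end{defn}

By quasi-compactness, a smooth algebra is finitely generated. Smoothness in this sense is local for the \'etale topology, so Lemma \ref{lemma: Rescale} has two more consequences. First, whether $\widehat\U$ is smooth at a point of $\U_0$ does not depend on the extension. Second, for $B$ of full rank, whether $\U(B)$ is smooth depends only on the principal part $E$ of $B$. When it is, we say that $E$ is of \textbf{smooth type}.

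\begin{lemma}\label{lemma: Open}
Let $V$ be a nonempty open subset of a smooth irreducible affine variety $Y$. Then $\O(V)$ is smooth, and $\O(V)=\O(Y)$ if and only if $Y\setminus V$ has codimension at least $2$.
\end{lemma}
\begin{proof}
Let $D$ be the union of the divisorial components of $Y\setminus V$. Since $D$ is Cartier, $Y\setminus D$ is affine. By normality, $\O(V)=\O(Y\setminus D)$.
\end{proof}

\subsection{A Jacobian criterion}

Let $B$ have full rank and put $R=\U(B)$. The form $\vol=\dlog x_1\wedge\dots\wedge\dlog x_n$ only changes sign under mutation; its role on $\Spec R$ was studied in \cite{BMRS15}. So for $f_1,\dots,f_n\in R$, the \textbf{Jacobian} $df_1\wedge\dots\wedge df_n/\vol$ is Laurent in every cluster, and lies in $R$.

\begin{lemma}\label{lemma: Jac}
The algebra $R$ is smooth at $p$ if and only if some Jacobian is nonzero at $p$.
\end{lemma}
\begin{proof}
Let $\X'\subseteq\Spec R$ be the union of the $m+1$ open tori $\Spec L$ and $\Spec L_k$. For $0\ne h\in R$, let $\X'_h$ be its open subset $h\neq0$. By Lemma \ref{lemma: Bound}, $\O(\X'_h)=R[h^{-1}]$.

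Suppose that $R[h^{-1}]$ is smooth and $h(p)\ne0$. By Lemma \ref{lemma: Open}, the complement of $\X'_h$ in its spectrum has codimension at least $2$. So $\vol$ extends to a nowhere vanishing form, and local coordinates at $p$ have a Jacobian which is nonzero at $p$.

Conversely, suppose that the Jacobian $J$ of $f_1,\dots,f_n$ is nonzero at $p$. Let $\N$ be the integral closure of $\CC[f_1,\dots,f_n]$ in the fraction field of $R$. It is a finitely generated subalgebra of $R$. By Cramer's rule, the derivations $\partial/\partial f_i$ preserve $R[J^{-1}]$. Taylor expansion at $p$ therefore gives a homomorphism $\N\to\CC[[z_1,\dots,z_n]]$ with $f_i\mapsto f_i(p)+z_i$. It induces a surjection from the completion of $\N$ at $p$. Since $\N$ is normal, this completion is a domain of dimension $n$, so the surjection is an isomorphism.

Thus $\N[h^{-1}]$ is smooth for some $h\in\N$ with $h(p)\neq0$. The map $\X'_{Jh}\to\Spec\N[h^{-1}]$ is birational. It is also quasi-finite, because $(f_1,\dots,f_n)$ is \'etale on $\X'_{Jh}$. By Zariski's Main Theorem it is an open immersion, and so $R[(Jh)^{-1}]$ is smooth by Lemma \ref{lemma: Open}.
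\end{proof}

\subsection{Folding}

Let $\widetilde E$ be a square exchange matrix, and let $\Gamma$ be a group of permutations of its indices which preserves it. Assume that $\widetilde E_{ij}=0$ whenever $i$ and $j$ lie in one orbit. The \textbf{folding} of $\widetilde E$ is the matrix indexed by orbits with
\[E_{IJ}=\sum_{j\in J}\widetilde E_{ij}\qquad(i\in I).\]
It is skew-symmetrized by $d_I=\sum_{i\in I}\tilde d_i$. Unlike the usual theory \cite[\S4.4]{FWZ17}, we put no condition on the signs of the summands, and none on the mutations of $\widetilde E$. Fixed loci have been used in a related way for Grassmannians by Fraser \cite{Fra20}.

\begin{thm}\label{thm: Fold}
Every folding of a matrix of smooth type is of smooth type.
\end{thm}
\begin{proof}
The group $\Gamma$ acts on the smooth affine variety $\Spec\U([\widetilde E\,|\,\mathrm{Id}])$ by permuting the $x_i$ and the $t_i$. Its fixed locus is smooth and affine. Let $Y$ be the component containing the point where all initial variables equal $1$.

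The fixed points in the initial torus form a torus with coordinates $x_J,t_J$ indexed by orbits. It is open in $Y$, and we identify it with the initial torus of $[E\,|\,\mathrm{Id}]$. The mutations at the indices of an orbit $I$ commute, and performing all of them gives a $\Gamma$-stable cluster. The fixed points in its torus form another open torus in $Y$, in which $x_I$ is replaced by a coordinate $z_I$. For $i\in I$, writing $[j]$ for the orbit of $j$, we have
\[x_Iz_I=t_I\prod_jx_{[j]}^{[\widetilde E_{ij}]_+}+\prod_jx_{[j]}^{[-\widetilde E_{ij}]_+}.\]
This is the exchange binomial of $[E\,|\,\mathrm{Id}]$ at $I$, times a monomial in the $x_J$ with $J\neq I$. So the second torus is $\Spec L_I$. By Lemma \ref{lemma: Bound}, $\U([E\,|\,\mathrm{Id}])$ is the ring of functions on an open subset of $Y$, and Lemma \ref{lemma: Open} applies.
\end{proof}

\section{K\"ahler Forms}

Let $R$ be a domain with fraction field $K$, and let $\Omega^2(R)$ be the exterior square of its module of K\"ahler differentials. A form $\sigma\in\Omega^2(K)$ is \textbf{regular} on $R$ if it lies in the image of $\Omega^2(R)$. It is \textbf{regular at $p$} if it lies in the image of $\Omega^2(R_p)$; that is, if it is a sum of terms $c\,df\wedge dg$ with $c\in R_p$ and $f,g\in R$.

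The elements $h\in R$ for which $h\sigma$ is regular form an ideal. Hence the set of points where $\sigma$ is regular is open, and $\sigma$ is regular on $R$ if and only if it is regular at every point. A form which is regular on $R$ is regular on every ring between $R$ and $K$.

\section{The Weil-Petersson Form}

\subsection{The definition of $\omega$}

Choose a skew-symmetric rational $n\times n$ matrix $\Lambda$ with $\Lambda_{ij}=d_iB_{ij}$ for $i\le m$. The \textbf{Weil-Petersson form} is
\[\omega=\sum_{i<j}\Lambda_{ij}\dlog x_i\wedge\dlog x_j.\]
The entries of $\Lambda$ between frozen indices are arbitrary. They do not affect regularity, since frozen variables are units.

\begin{lemma}[\cite{GSV05}, {\cite[Chapter 6]{GSV10}}]\label{lemma: GSV}
In every seed, $\omega$ is given by a formula of the same shape, with $B$ replaced by the exchange matrix of that seed.
\end{lemma}

\subsection{The Poisson bracket}\label{section: Poisson}

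Let
\[\kk=\Big\{\lambda\in\QQ^m \;\Big|\; \sum_i\lambda_id_iB_{ij}=0\text{ for all }j\le n\Big\}\subseteq\QQ^n.\]
Its dimension is $r=m-\operatorname{rank}B$, and $\kk=\ker\Lambda\cap\QQ^m$.

We may assume that $\ker\Lambda=\kk$. To arrange this, choose frozen indices $j_1,\dots,j_e$ whose coordinates form a basis of $(\ker\Lambda/\kk)^*$. Append $e$ zero columns to $B$, with variables $s_a$, and add $\sum_a\dlog x_{j_a}\wedge\dlog s_a$ to $\omega$. A vector in the new kernel has no $s$-components, as one sees by pairing it with the old kernel, and it then lies in $\kk$. This change replaces $\U_0$ and $\widehat\U$ by Laurent polynomial rings over them, which affects neither regularity nor smoothness.

Fix a full rank extension $[B\,|\,C]$ with exactly $r$ new columns. Put $N=n+r$, and write
\[R=\widehat\U,\qquad P=R\cap(t_1-1,\dots,t_r-1)L,\qquad S=R/P=\U_0.\]
From now on, $L$ and $L_k$ refer to the extension. The extension has the Weil-Petersson form
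\[\widehat\omega=\omega+\sum_{i,a}d_iC_{ia}\dlog x_i\wedge\dlog t_a.\]
For $\lambda\in\kk$, contracting $\widehat\omega$ with $\sum_i\lambda_ix_i\partial_{x_i}$ gives
\[\tau_\lambda=\sum_{i,a}\lambda_id_iC_{ia}\dlog t_a.\]
Since the extension has full rank, $\lambda\mapsto\tau_\lambda$ is an isomorphism onto the rational span of the $\dlog t_a$. It follows that $\widehat\omega$ is nondegenerate. Indeed, a vector in its kernel is killed by every $\tau_\lambda$, so it has no $t$-components. It is then some $\lambda\in\kk$ with $\tau_\lambda=0$.

For a 1-form $\beta$, let $\beta^\sharp$ be the vector field whose contraction with $\widehat\omega$ is $\beta$. Put $\pi(\beta,\gamma)=\gamma(\beta^\sharp)$ and $\{f,g\}=\pi(df,dg)$. This is the bracket of \cite{GSV03}; see \cite{MNTY22} for its symplectic leaves when $R$ is finitely generated. By Lemma \ref{lemma: GSV} it preserves every Laurent ring, and so it preserves $R$.

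The Pfaffian of $(\{f_a,f_b\})_{a,b\le N}$ is a nonzero constant times the Jacobian of $f_1,\dots,f_N$. Call the rank of the form $(f,g)\mapsto\{f,g\}(p)$ the \textbf{rank of $p$}. By Lemma \ref{lemma: Jac}, \emph{$R$ is smooth at $p$ if and only if $p$ has rank $N$.} Let $\J\subseteq R$ be the ideal generated by the Jacobians. Hamiltonian vector fields preserve $\vol$, so $\{R,\J\}\subseteq\J$.

Each $\lambda\in\kk$ satisfies $[B\,|\,C]\lambda=0$. So $R$ is graded, with $x_i$ of weight $\lambda\mapsto\lambda_i$ in $\kk^*$, and with frozen variables of weight zero. The bracket adds weights. If $f$ is homogeneous of weight $w$, then
\begin{equation}\label{eqn: Moment}
\pi(\tau_\lambda,df)=w(\lambda)f.
\end{equation}
Thus elements of weight zero, including the $t_a$, Poisson commute with every $t_a$. Consequently, for any point $p$ of $S$,
\begin{equation}\label{eqn: Coiso}
\{PR_p,PR_p\}\subseteq PR_p,\qquad \{f,PR_p\}\subseteq PR_p\ \text{ if $f\in R_p$ has weight zero.}
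\end{equation}

Let $\kk_p\subseteq\kk$ be the annihilator of the weights of all homogeneous elements which are nonzero at $p$, and let $\rho(p)=\dim\kk_p$. A homogeneous element is \textbf{neutral} at $p$ if its weight vanishes on $\kk_p$. Homogeneous elements which are not neutral vanish at $p$.

\subsection{The rank of a point}

Throughout this subsection, $p$ is a point of $S$ and $\rho=\rho(p)$.

\begin{lemma}\label{lemma: Rank}
If $\omega$ is regular at $p$, then $p$ has rank at least $N-2\rho$.
\end{lemma}
\begin{proof}
Let $K$ be the fraction field of $S$, and let $W$ be the $K$-vector space with basis $\dlog x_j,\dlog t_a$. It is symplectic under $\pi$. Let $M\subseteq W$ be the $S_p$-module generated by the restrictions to $t=1$ of the $df$, for $f\in R$. Then $\pi(M,M)\subseteq S_p$. Let $F$ and $F_p$ be the spans of the $\tau_\lambda$ for $\lambda\in\kk$ and for $\lambda\in\kk_p$. They are isotropic, and $W/F=\Omega^1(K)$.

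For $\sigma\in\wedge^2W$, let $\Phi_\sigma$ be the endomorphism of $W$ which sends $\beta$ to the contraction of $\sigma$ with $\beta^\sharp$. Thus
\[\Phi_{\widehat\omega}=1,\qquad\Phi_{\alpha\wedge\gamma}(\beta)=\pi(\beta,\alpha)\gamma-\pi(\beta,\gamma)\alpha.\]
By hypothesis, there is an $\eta$ in the image of $\wedge^2M$ with $\widehat\omega-\eta\in F\wedge W$.

Choose homogeneous $h_1,\dots,h_{r-\rho}\in R$ which are nonzero at $p$ and have independent weights $w_j$. Choose a basis $\lambda_i$ of $\kk$ with $w_j(\lambda_i)=\delta_{ij}$, so that its last $\rho$ vectors span $\kk_p$. Write $\widehat\omega-\eta=\sum_i\tau_{\lambda_i}\wedge\alpha_i$. By \eqref{eqn: Moment},
\[(1-\Phi_\eta)(\dlog h_j)\equiv-\alpha_j\pmod F.\]
The left side lies in $M$, so $\alpha_j\in M+F$ for $j\le r-\rho$. Since the $\tau_\lambda$ lie in $M$, we may modify $\eta$ so that
\[\widehat\omega-\eta\in F_p\wedge W+\wedge^2F.\]
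Now $1-\Phi_\eta$ maps $F_p^\perp$ into $F$, and $F$ into $F_p$. So it is nilpotent on $F_p^\perp/F_p$, which has dimension $N-2\rho$. Hence $(1+z)^{N-2\rho}$ divides $\det(1+z\Phi_\eta)$.

Write $\eta=\frac12\sum c_{ab}\,df_a\wedge df_b$, where $c$ is a skew-symmetric matrix over $S_p$, and let $\Pi_{ab}=\{f_a,f_b\}$. Then $\Phi_\eta(\beta)=\sum\pi(\beta,df_a)c_{ab}\,df_b$, and Sylvester's identity gives
\[\det(1+z\Phi_\eta)=\det(1+z\Pi c)\in S_p[z].\]
Because $(1+z)^{N-2\rho}$ is monic, it divides this polynomial in $S_p[z]$. Evaluating at $p$, the nonzero polynomial $\det(1+z\Pi(p)c(p))$ has degree at least $N-2\rho$. So $\Pi(p)$ has rank at least $N-2\rho$.
\end{proof}

In full rank we have $\rho=0$, and this lemma already proves that regularity implies smoothness. That case is close in spirit to Nobile's theorem on the Nash blowup \cite{Nob75}. The next two lemmas deal with $\rho>0$.

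\begin{lemma}\label{lemma: Neutral}
Suppose that $\rho>0$. If $q_1,\dots,q_{N-2\rho}\in R$ are homogeneous and the matrix $(\{q_i,q_j\}(p))$ is invertible, then some $q_i$ is not neutral.
\end{lemma}
\begin{proof}
Suppose that all the $q_i$ are neutral. Let $R^0\subseteq R$ and $L^0\subseteq L$ be spanned by the neutral elements, and let $I\subseteq R$ be the ideal generated by the other homogeneous elements. Choose Laurent monomials $z_1,\dots,z_\rho$ in the $t_a$, forming part of a basis of the lattice of such monomials, so that the $\dlog z_a$ span the same space as the $\tau_\lambda$ with $\lambda\in\kk_p$. Let $Q=R\cap(z_1-1,\dots,z_\rho-1)L$. Then $Q\subseteq P$, so $I+Q$ vanishes at $p$.

The derivations $\{q_i,-\}$ preserve $I$. They kill the $z_a$ by \eqref{eqn: Moment}, so they also preserve $Q$. Taking combinations over $R_p$, we get derivations $\partial_i$ with $\partial_iq_j=\delta_{ij}$ which preserve the proper ideal $(I+Q)R_p$. Any nonzero polynomial can be differentiated to a nonzero constant. Therefore, no nonzero polynomial in the $q_i$ lies in $I+Q$.

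The torus $\Spec L^0$ has dimension $N-\rho$, and its subtorus $Z=\{z=1\}$ has dimension $N-2\rho$. By the last paragraph, the $q_i$ restrict to a transcendence basis of the function field of $Z$. So if $c\in R^0\setminus Q$, then $c$ satisfies a polynomial equation modulo $Q$ whose coefficients are polynomials in the $q_i$ and whose constant term is nonzero. That constant term lies in $cR+Q$, and hence $c\notin I$. We have shown that
\begin{equation}\label{eqn: IQ}
I\cap R^0\subseteq Q.
\end{equation}

The map $(q,z):\Spec L^0\to\CC^{N-\rho}$ is quasi-finite at the generic point of $Z$, and so it is dominant. Let $\N$ be the integral closure of $\CC[q,z]$ in the fraction field of $L^0$. Since $R$ is normal, $\N\subseteq R^0$. By Zariski's Main Theorem, $\Spec L^0\to\Spec\N$ is an isomorphism near the generic point of $Z$. Thus each element of $L^0$ has the form $a/c$, with $a,c\in R^0$ and $c\notin Q$.

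Since $\kk_p\ne0$, some mutable $x_k$ is not neutral. The basis vector $e_k$ is not in $\kk_p$; otherwise row $k$ of $B$ would be zero, giving $x_k(p)x_k'(p)=2$. So there is a neutral Laurent monomial $y$ in which $x_k$ has negative exponent. Write $y=a/c$ as above. Then $c/x_k=a/(x_ky)$ lies in $L_k$, because $1/(x_ky)$ does. It also lies in $L$ and in the other $L_j$, where $x_k$ is a unit. By Lemma \ref{lemma: Bound}, $c\in x_kR\subseteq I$. This contradicts \eqref{eqn: IQ}.
\end{proof}

The next argument stands in for the local splitting of a Poisson variety along a leaf (see \cite{Kal06}), and needs no Noetherian hypothesis.

\begin{lemma}\label{lemma: Move}
Suppose that $\J$ vanishes at $p$. Let $q,q^*\in R$ be homogeneous with $\{q,q^*\}(p)\ne0$, and suppose that $q$ is not neutral. Then every neighborhood of $p$ contains a point $p'$ of $S$ at which $\J$ vanishes and $\rho(p')<\rho$.
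\end{lemma}
\begin{proof}
The element $\{q,q^*\}$ is neutral, so $q^*$ is not, and both $q$ and $q^*$ vanish at $p$. Shrink the neighborhood so that $\kk_{p'}\subseteq\kk_p$ on it, by inverting the elements $h_j$ from the proof of Lemma \ref{lemma: Rank}. It then suffices to find a point of this neighborhood where $\J$ vanishes and $q$ or $q^*$ does not. If there is none, then by the Nullstellensatz $q^k$ and $(q^*)^k$ lie in $\J S_p$ for some $k$.

Replace $q^*$ by $q^*/\{q,q^*\}\in R_p$. Now $qq^*$ has weight zero, and $v=\{q,q^*\}$ is a unit with $v(p)=1$. By \eqref{eqn: Coiso}, the derivation $\delta=v^{-1}\{-,qq^*\}$ descends to $S_p$. Put $\fa=(q,q^*)S_p$, and write $\J$ for $\J S_p$. Then
\[\delta q=q,\qquad\delta q^*=-q^*,\qquad\delta\J\subseteq\fa\J.\]
For $g\in\J$ and $i+j=l$, the class of $gq^i(q^*)^j$ in $\fa^l\J/\fa^{l+1}\J$ is multiplied by $i-j$ under $\delta$. Hence the operator
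\[\prod_{l=0}^{k-1}\ \prod_{e=-l}^{l}(\delta-e)\]
maps $\J$ into $\fa^k\J$. It multiplies $q^k$ and $(q^*)^k$ by nonzero scalars, so both lie in $\fa^k\J$. Every monomial of degree $2k$ in $q,q^*$ is divisible by one of them, and so $\fa^{2k}\subseteq\fa^{2k}\J$.

The ideal $\fa^{2k}$ is finitely generated, so it is zero by Nakayama's Lemma. Since $S_p$ is a domain, $q$ and $q^*$ lie in $PR_p$. By \eqref{eqn: Coiso} so does the unit $v$, a contradiction.
\end{proof}

\subsection{Regularity of $\omega$}

\begin{thm}\label{thm: Main}
Let $B$ be any exchange matrix, let $\widehat\U$ be the upper cluster algebra of any full rank extension of $B$, and let $p$ be a point of $\U_0$. Then $\omega$ is regular at $p$ if and only if $\widehat\U$ is smooth at $p$.
\end{thm}
\begin{proof}
The choice of extension is immaterial, so we use the setting of Section \ref{section: Poisson}. If $R$ is smooth at $p$, choose $f_1,\dots,f_N\in R$ so that $\Pi=(\{f_a,f_b\})$ is invertible at $p$. Then
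\begin{equation}\label{eqn: Formula}
\widehat\omega=\frac12\sum_{a,b}(\Pi^{-1})_{ab}\,df_a\wedge df_b.
\end{equation}
Setting $t=1$ shows that $\omega$ is regular at $p$.

For the converse, suppose that there are points of $S$ where $\omega$ is regular and $R$ is not smooth. Choose such a point $p$ with $\rho=\rho(p)$ minimal. Its rank is less than $N$, and is at least $N-2\rho$ by Lemma \ref{lemma: Rank}. So $\rho>0$, and there are $N-2\rho$ homogeneous elements whose matrix of brackets is invertible at $p$. By Lemma \ref{lemma: Neutral}, one of them is not neutral. Its bracket with one of the others is nonzero at $p$.

Apply Lemma \ref{lemma: Move} to the open set where $\omega$ is regular. It gives a point $p'$ where $\omega$ is regular, $R$ is not smooth, and $\rho(p')<\rho$. This contradicts the choice of $p$.
\end{proof}

\begin{coro}\label{coro: Full}
If $B$ has full rank, then the regular locus of $\omega$ on $\U$ is the smooth locus. In particular, $\omega$ is regular on $\U$ if and only if $\U$ is finitely generated and smooth.
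\end{coro}

\begin{coro}\label{coro: A}
For any $B$, each of the following statements implies the next. If $\A=\U$, they are equivalent.
\begin{enumerate}
\item The form $\omega$ is regular on $\A$.
\item The algebra $\widehat\U$ is smooth at every point of $\U_0$.
\item The form $\omega$ is regular on $\U$.
\end{enumerate}
\end{coro}

\begin{coro}\label{coro: Coeff}
For a square exchange matrix $E$, the following are equivalent.
\begin{enumerate}
\item The matrix $E$ is of smooth type.
\item The form $\omega$ is regular on $\U(B)$ for some full rank $B$ with principal part $E$.
\item The form $\omega$ is regular on $\U_0(B)$, and hence on $\U(B)$, for every $B$ with principal part $E$.
\end{enumerate}
These conditions pass to foldings. They hold for every folding of a sub-peelable matrix, and for every folding of the principal part of a full rank locally acyclic seed.
\end{coro}
\begin{proof}
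The equivalence follows from Theorem \ref{thm: Main}, since an extension of $B$ has the same principal part as $B$. The rest is Theorem \ref{thm: Fold}, together with the smoothness theorems of \cite{HS26} and \cite{Mul13}.
\end{proof}

\begin{rem}
The theorem contains those of \cite{Mul11} and \cite{Mul13}. On an acyclic chart of $\A$, the algebra $\U_0$ agrees with $\A$, and $\widehat\U$ becomes an acyclic cluster algebra of full rank, which is smooth.

It also gives a way to write $\omega$ without denominators, which was lacking in \cite{Mul11}. When $\omega$ is regular on $\U_0$, the Pfaffians generate the unit ideal, say $\sum_\alpha g_\alpha\Pf(\Pi_\alpha)=1$. Multiply the expression \eqref{eqn: Formula} for $\Pi_\alpha$ by $g_\alpha\Pf(\Pi_\alpha)$, set $t=1$, and add. No denominators remain, because $\Pf(\Pi)\Pi^{-1}$ is polynomial in the entries of $\Pi$.
\end{rem}

\section{Examples}

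\subsection{Elliptic type $G_2$}

Take mutable variables $a,b,c,d$ and frozen variables $u,s$, in this order, and let
\[B=\begin{bmatrix}0&2&-1&-1&1&0\\-2&0&1&1&0&0\\1&-1&0&0&0&0\\3&-3&0&0&0&-1\end{bmatrix}.\]
This matrix has full rank. Its principal part is one of the exceptional mutation-finite matrices of \cite{FST12}. With $v=s/u$, the exchange relations are
\[aa'=ub^2+cd,\quad bb'=a^2+cd,\quad cc'=a+b,\quad dd'=a^3+uvb^3.\]

\begin{thm}\label{thm: Example}
The cluster algebra $\A(B)$ equals $\U(B)$ and is smooth, so $\omega$ is regular on $\A(B)$. However, $\A(B)$ has a point at which every mutable cluster variable vanishes, and it is not locally acyclic.
\end{thm}
\begin{proof}
Let $Y\subset\CC^8\times(\CC^*)^2$, with coordinates $a,b,c,c',g,\bar g,h,\bar h$ and $u,v$, be cut out by
\begin{align*}
F_1&=cc'-a-b, & F_3&=bh-cg-c'\bar g+1+u+v,\\
F_2&=g\bar g-h-\bar h, & F_4&=a\bar h-vcg-uc'\bar g+uv+u+v.
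\end{align*}
We will show that $\A=\U=\O(Y)$.

\emph{Step 1: $Y$ is smooth of dimension $6$.} Suppose that a nontrivial combination $\sum\nu_i\nabla F_i$ vanishes at a point of $Y$. Its $a,b,h,\bar h$ components give $\nu_1=\nu_4\bar h=\nu_3h$ and $\nu_2=\nu_3b=\nu_4a$. Its $u,v$ components give
\[\nu_3+\nu_4(1+v-c'\bar g)=\nu_3+\nu_4(1+u-cg)=0.\]
So $\nu_4\ne0$, and we may take $\nu_4=1$ and $\nu_3=\nu$. Using $F_1,F_2,F_3$, we get
\[cg=1+u+\nu,\quad c'\bar g=1+v+\nu,\quad cc'=(1+\nu)b,\quad g\bar g=(1+\nu)h,\quad bh=1+2\nu.\]
Since $a\bar h=\nu^2bh$, the equation $F_4=0$ becomes
\begin{equation}\label{eqn: nu}
(\nu+u)(\nu+v)=2\nu^2(1+\nu).
\end{equation}
The $c$ component is $\nu hc'=(\nu+v)g$. Multiplying it by $c$ and using \eqref{eqn: nu} gives
\[\nu(1+\nu)(1+2\nu)=\nu+v+2\nu^2(1+\nu),\]
so $v=\nu^2$. In the same way, the $c'$ component gives $u=\nu^2$. Thus $\nu\neq0$, and \eqref{eqn: nu} forces $\nu=\pm1$. Finally, $(cg)(c'\bar g)=(cc')(g\bar g)$ reads $(1+\nu+\nu^2)^2=(1+\nu)^2(1+2\nu)$. This fails for both values.

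\emph{Step 2: $Y$ is irreducible, and $\U\subseteq\O(Y)$.} Define functions on $Y$ by
\[d=abg-c'(a+ub),\qquad d'=ab\bar g-c(a+vb).\]
Modulo $F_1,F_3,F_4$, one has $dd'-a^3-uvb^3=a^2b^2F_2$. So $\O(Y)[(ab)^{-1}]$ is generated over $\CC[a^{\pm1},b^{\pm1},u^{\pm1},v^{\pm1}]$ by $c,c',d,d'$, subject to their two exchange relations. By Lemma \ref{lemma: Acyclic}, this is the cluster algebra obtained by freezing $a$ and $b$.

Where exactly one of $a,b$ vanishes, $c$ is invertible, and a point is determined by $c,c',\bar g,u,v$. So this locus has dimension at most $5$. Where $a=b=0$, either
\[c=0,\ \ v=u^2,\ \ c'\bar g=1+u+v,\qquad\text{or}\qquad c'=0,\ \ u=v^2,\ \ cg=1+u+v.\]
This locus has dimension $4$. Therefore $Y$ is irreducible, $\O(Y)$ embeds in the fraction field of $\A$, and $\O(Y)=\O(Y)[a^{-1}]\cap\O(Y)[b^{-1}]$.

Direct substitution gives $a'=c(bg-c')-ub$ and $b'=c(ag-uc')-a$, so these lie in $\O(Y)$. Freezing $a$ alone, or $b$ alone, leaves an acyclic matrix of full rank. By Lemma \ref{lemma: Acyclic}, $\U$ lies in both $\O(Y)[a^{-1}]$ and $\O(Y)[b^{-1}]$, and so in $\O(Y)$.

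\emph{Step 3: $\O(Y)\subseteq\A$.} Mutating successively at the positions of $d,a,b$ gives the relations
\[dd'=a^3+sb^3,\qquad af=ud'+sbc,\qquad b\tilde f=f+uc.\]
So $u\bar g=\tilde f$ is a cluster variable. Mutating instead at the positions of $c,a,b,d,a,c$ gives
\begin{align*}
cc'&=a+b, & ae&=d+ubc', & bg&=e+c',\\
d\tilde d&=u^3c'^3+se^3, & e\tilde e&=\tilde d+u^2gc', & c'\tilde h&=\tilde e+sg.
\end{align*}
The third new variable agrees with the function $g$ on $Y$, by the formula for $d$. We claim that $\tilde h=u\bar h$. Put $\theta=cg-1-u$. The relations above give
\[cd=\theta ab-a^2-ub^2,\qquad gd=\theta c'e-e^2-uc'^2,\qquad d\bar g=a(\theta-v)+b(v\theta-u).\]
Substitute the second of these into $dec'\tilde h=u^3c'^3+se^3+gd(u^2c'+se)$, and substitute the third into $d$ times the equation $a\bar h=v\theta-u+uc'\bar g$. The results are
\[d\tilde h=u\big((v\theta-u)e+u(\theta-v)c'\big),\qquad d\bar h=(v\theta-u)e+u(\theta-v)c',\]
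which proves the claim. So $g,\bar g,\bar h$ and $h=g\bar g-\bar h$ lie in $\A$. Hence $\A=\U=\O(Y)$.

\emph{Step 4: the common zero.} Let $E_1$ be the principal part of $B$, and let
\[E_2=\mu_cE_1=\begin{bmatrix}0&1&1&-1\\-1&0&-1&1\\-1&1&0&0\\3&-3&0&0\end{bmatrix}.\]
Exchanging $a$ and $b$ negates both matrices. One has $\mu_aE_1=\mu_dE_2=-E_1$ and $\mu_dE_1=-E_2$, while $\mu_aE_2$ is $E_2$ with $a,b,c$ permuted cyclically. So every seed has principal part $E_1$ or $E_2$, up to relabelling. Both contain the cycle $a\to b\to d\to a$. Both have rank $2$, and their kernels contain $(1,1,1,1)$ and $(1,1,1,2)$ respectively.

Grade $\A$ by $\ZZ^2$, with $\deg a=\deg b=(1,1)$, $\deg c=(1,0)$, $\deg d=(1,2)$ and $\deg u=\deg s=0$. In any seed, the degrees of the mutable variables form a $4\times2$ matrix of rank $2$, whose columns lie in the kernel of the principal part and therefore span it. This kernel contains a vector with no zero entry. So every mutable cluster variable has nonzero degree.

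Let $\zeta$ be a primitive cube root of unity. The point $p$ with $u=\zeta$, $v=\zeta^2$ and the other eight coordinates zero lies on $Y$. Every homogeneous element of nonzero degree vanishes at $p$, and so every mutable cluster variable does. No variable can be frozen at $p$, and no seed is acyclic. Hence $\A$ is not locally acyclic.
\end{proof}

\begin{rem}
It is necessary to construct $p$, since the absence of sources and sinks does not produce such a point. The torus with one boundary marked point has no source or sink in any seed, and it is listed in \cite{Mul13} as not locally acyclic. But there $\A=\U$ \cite{CLS15}, and the presentation in \cite{MM15} shows that the initial mutable variables generate the unit ideal.
\end{rem}

\subsection{A folding of $\mathrm{Gr}(4,8)$}

Consider the quiver with vertices $a_i,b_i$ for $i\in\ZZ/4$, one more vertex $o$, and arrows
\[a_i\to b_i,\qquad a_{i+1}\to b_i,\qquad b_i\to o,\qquad o\to a_i.\]
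Mutating at $b_1$ and $b_3$ gives the $3\times3$ grid with oriented squares. This is the mutable quiver of the Grassmannian $\mathrm{Gr}(4,8)$, which is locally acyclic for any choice of frozen variables \cite{MS16}. Folding the original quiver by $\ZZ/4$ gives
\[E=\begin{bmatrix}0&2&-1\\-2&0&1\\4&-4&0\end{bmatrix}.\]
By Corollary \ref{coro: Coeff}, $E$ is of smooth type, and $\omega$ is regular on $\U_0(E)$ and $\U(E)$.

Give the initial variables degrees $\lambda=(1,1,2)$. Every mutation negates $E$ and preserves these degrees, so $\A(E)$ is generated in positive degrees. We argue as in \cite{Mul11} for the Markov cluster algebra. With $\deg df=\deg f$, a nonzero regular 2-form on $\A(E)$ has degree at least $2$, whereas $\omega$ has degree $0$. So $\omega$ is \emph{not} regular on $\A(E)$, and $\U_0$ cannot be replaced by $\A$ in Theorem \ref{thm: Main}.

Finally, take any seed $[\pm E\,|\,C]$ mutation equivalent to $[E\,|\,\mathrm{Id}]$. By Lemma \ref{lemma: GSV}, contracting its Weil-Petersson form with the Euler vector field gives $\sum_{i,a}\lambda_id_iC_{ia}\dlog t_a$. So the numbers $\sum_i\lambda_id_iC_{ia}$ do not depend on the seed, and they are positive. Thus $C$ always has a positive entry, and $E$ has no reddening sequence. Every sub-peelable matrix has one \cite[\S2]{HS26}, so $E$ is of smooth type without being sub-peelable.

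\end{document}
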